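\documentclass[letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\free}{\mathbb{F}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\fs}{\mathcal{S}}
\newcommand{\cs}{\mathcal{CS}}
\newcommand{\arc}{\mathcal{A}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ax}{Ax}

\title{\textbf{\Large Arc graphs and quasi-isometric embeddings into the co-surface graph}}
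\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dowdall and Taylor proved that a finitely generated subgroup of $\Out(\free)$ quasi-isometrically embeds into the co-surface graph exactly when it is purely atoroidal and convex cocompact. We give a short proof of this theorem, set in the free splitting graph. An elementary argument shows that an orbit of the subgroup can run alongside the arc graph of a once-punctured surface only while the peripheral class has bounded length. The pigeonhole principle then produces a coarse Lipschitz retraction from the co-surface graph to the subgroup.
\end{abstract}

\section{Introduction}

Fix a free group $\free$ of rank $r\ge 3$. Taking the preimage in $\Aut(\free)$ of a subgroup $\Gamma\le\Out(\free)$ yields an extension
\[1\longrightarrow \free\longrightarrow E_\Gamma\longrightarrow \Gamma\longrightarrow 1,\]
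and Dowdall and Taylor \cite{DT1} showed that two conditions on a finitely generated $\Gamma$ together make $E_\Gamma$ hyperbolic. The first is that $\Gamma$ be \define{purely atoroidal}: no element of infinite order fixes a nontrivial conjugacy class of $\free$. The second is that $\Gamma$ be \define{convex cocompact} \cite{HH2}: it \define{qi-embeds} into the free factor complex $\fc$, meaning that its orbit maps are quasi-isometric embeddings.

The second condition does not imply the first, as a pseudo-Anosov map of a once-punctured surface shows. I.~Kapovich asked whether the two can be expressed as a single condition, namely a qi-embedding into a graph in which all such surfaces have been coned off (see \cite{DT2,Kap}). Dowdall and Taylor answered this using their \define{co-surface graph} $\cs$. It has a vertex for each primitive conjugacy class of $\free$, and an edge between any two classes that are simple closed curves on a common once-punctured surface. The purpose of this paper is to give a simpler proof of their theorem \cite[\S4.2]{DT2}.

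\begin{mainthm}[Dowdall--Taylor]
A finitely generated subgroup $\Gamma\le\Out(\free)$ qi-embeds into $\cs$ if and only if it is purely atoroidal and convex cocompact.
\end{mainthm}

The substance lies in the ``if'' direction. The proof in \cite{DT2}, which is the only one we know of, argues by contradiction at infinity. It uses the hyperbolicity of $\cs$ \cite{Mann}, the description of $\partial\fc$ by arational trees \cite{BR,Ham}, and a duality theorem for currents \cite{CHR}. It also uses the fact that the limit trees of $\Gamma$ are free \cite{DKT}, which rests in turn on the study of folding paths in Outer space in \cite{DT1}.

None of these results is needed here. Beyond textbook material, our proof of the ``if'' direction quotes three facts: the free splitting graph $\fs$ is hyperbolic \cite{HM}, its geodesics project close to geodesics of $\fc$ \cite{KR}, and $\Out(\free)$ is virtually torsion-free \cite{BT}. None of them refers to surfaces or to atoroidality. The other theorems of \cite{DT2} are neither used nor reproved.

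The idea is as follows. Let $S$ be a once-punctured surface with peripheral class $c$. To a free splitting $T$ we assign the set $\Phi(T)$ of arcs of $S$ whose two ends determine intersecting axes in $T$. This defines a coarse retraction of $\fs$ to the arc graph of $S$ (Proposition~\ref{prop:Phi}). If $c$ is long in a Cayley tree, then some pair of these axes has a long overlap, and the corresponding arc stays in $\Phi$ under a bounded change of basis. So $\Phi$ stalls wherever $c$ is long, and an orbit of $\Gamma$ can follow the arc graph only while $c$ is short. There are finitely many short classes, so a long stretch of this kind would give an element of infinite order in $\Gamma$ that fixes $c$. Hence every arc graph has bounded projection to $\Gamma$ (Proposition~\ref{prop:surface}), and the theorem follows.

Retractions of $\fs$ to an arc graph were first constructed, for orientable surfaces, by Hamenst\"adt and Hensel \cite{HH1}, and then by Bowditch and Iezzi \cite{BI} and by Forlini \cite{For}. Our $\Phi$ is a variant of the maps in the last two papers, and the transversality argument in Lemma~\ref{lem:adapted} is adapted from them. The count that finds a long overlap also appears in \cite{For}, for a different purpose. Bowditch and Iezzi bound the diameter of their projection by a lemma of Masur and Schleimer on disks in $I$--bundles \cite[Lemma 12.20]{MS}. We replace that lemma with a short planar argument (Lemma~\ref{lem:planar}), which also covers the nonorientable surfaces that occur in $\cs$. The contributions of this paper are that argument, the definition of $\Phi$ by axes, which makes the stalling evident, and the application to $\cs$. Proving a qi-embedding by retracting onto the group is a standard device, used also in the last section of \cite{DT2}.

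\section{Background}

\subsection{Coarse geometry}

Graphs carry their path metrics with edges of length one, and finitely generated groups carry word metrics. Orbit maps into connected graphs are Lipschitz, so only the lower bound in a qi-embedding ever needs proof. We use the stability of quasigeodesics in hyperbolic spaces \cite[Theorem III.H.1.7]{BrH} and the following standard consequence.

\begin{lemma}[Closest points]\label{lem:closest}
Let a finitely generated group $\Gamma$ act on a $\delta$--hyperbolic graph $X$ so that $g\mapsto go$ is a quasi-isometric embedding for some vertex $o$. For each vertex $x$ choose $\pi(x)\in\Gamma$ minimizing $d(x,\pi(x)o)$. There is a constant $D_0$ such that if $d_\Gamma(\pi(x),\pi(y))\ge D_0$ and $g$ lies on a geodesic of $\Gamma$ from $\pi(x)$ to $\pi(y)$, then $go$ is within $D_0$ of any geodesic $[x,y]$.
\end{lemma}

\begin{proof}
Put $u=\pi(x)o$ and $v=\pi(y)o$. By stability and thinness of quadrilaterals, $go$ is within a uniform distance $R$ of some $w\in[u,x]\cup[x,y]\cup[y,v]$. If $w\in[u,x]$, then $d(x,u)\le d(x,go)\le d(x,w)+R$, so $d(w,u)\le R$ and $d(go,u)\le 2R$. Thus $g$ is uniformly close to $\pi(x)$. The case $w\in[y,v]$ is symmetric. So, outside initial and terminal segments of bounded length, the geodesic of $\Gamma$ maps into the $R$--neighborhood of $[x,y]$. If that geodesic is long enough, then each of its vertices is uniformly close to one outside these two segments.
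\end{proof}

\subsection{Free factors and free splittings}

We work with the $1$--skeleton of $\fc$. Its vertices are the conjugacy classes of nontrivial proper free factors of $\free$, its edges record inclusions, and it is connected.

A \define{free splitting} is a minimal action of $\free$ on a simplicial tree $T$, other than a point, with trivial edge stabilizers. It is considered up to equivariant homeomorphism. We suppress vertices of valence two, give each edge length one, and write $\ell_T$ for translation length. Nontrivial vertex stabilizers are proper free factors. The \define{free splitting graph} $\fs$ has a vertex for each free splitting, and an edge from $T$ to $T'$ when $T'$ is obtained from $T$ by equivariantly collapsing edges. The group $\Out(\free)$ acts on $\fs$, with $\ell_{gT}(g\alpha)=\ell_T(\alpha)$.

\begin{theorem}[Handel--Mosher \cite{HM}]\label{th:HM}
The graph $\fs$ is connected and Gromov hyperbolic.
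\end{theorem}

Let $\tau(T)\subset\fc$ be the set of factors that are elliptic in some collapse of $T$ having one orbit of edges. These sets are nonempty and have uniformly bounded diameter, and $\tau$ is equivariant and coarsely Lipschitz \cite[\S1]{KR}. If a primitive element $a$ is elliptic in $T$, then $\langle a\rangle\in\tau(T)$.

\begin{theorem}[Kapovich--Rafi {\cite[Theorem 1.1]{KR}}]\label{th:KR}
There is a constant $C$ such that, for every geodesic $[T,T']$ of $\fs$, the image $\tau([T,T'])$ is within Hausdorff distance $C$ of a geodesic of $\fc$ from $\tau(T)$ to $\tau(T')$.
\end{theorem}

In \cite{KR} this is stated for the free splitting complex, of which $\fs$ is the $1$--skeleton of the barycentric subdivision, and for a single-valued version of $\tau$. By stability, these differences only affect $C$.

From now on $T_0\in\fs$ is the Cayley tree of a fixed basis of $\free$. We need the following form of bounded cancellation \cite{Coo}.

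\begin{lemma}[Bounded cancellation]\label{lem:bcc}
For each $\phi\in\Out(\free)$ there is a constant $B(\phi)$ with this property. For any $g\in\Out(\free)$, if the axes in $gT_0$ of two nontrivial elements of $\free$ share a segment of length at least $B(\phi)$, then their axes in $g\phi T_0$ intersect.
\end{lemma}

\begin{proof}
Twisting both actions by an automorphism, we may take $g=1$. Fix an equivariant $K$--quasi-isometry $T_0\to\phi T_0$. By stability, it sends the axis of each element into the $R$--neighborhood of the axis of that element in $\phi T_0$, where $R$ depends only on $K$. The $R$--neighborhoods of two disjoint lines in a tree meet in a set of diameter at most $4R$. So any $B(\phi)>K(4R+K)$ works.
\end{proof}

\subsection{Periodic conjugacy classes}

Recall that $\phi\in\Out(\free)$ is \define{fully irreducible} if no positive power of $\phi$ fixes a vertex of $\fc$. As in \cite{DT2}, the next theorem is what gives the ``only if'' direction of Theorem~\ref{th:main}. We use it nowhere else.

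\begin{theorem}[Bestvina--Handel {\cite[Theorem 4.1]{BH}}]\label{th:BH}
A fully irreducible element of $\Out(\free)$ that fixes a nontrivial conjugacy class is induced by a homeomorphism of a once-punctured, possibly nonorientable, surface with fundamental group $\free$.
\end{theorem}

We also use that the kernel of $\Out(\free)\to\GL_r(\Z/3)$ is torsion-free. Indeed, this holds for the kernel of $\Out(\free)\to\GL_r(\Z)$ by Baumslag and Taylor \cite{BT}, and for the kernel of $\GL_r(\Z)\to\GL_r(\Z/3)$ by Minkowski's lemma.

\section{Projecting splittings to arcs}\label{sec:arcs}

In this section $S$ is a once-punctured surface, orientable or not, with an identification $\pi_1(S)\cong\free$, and $c$ is the class of a loop around the puncture. \emph{No constant will depend on $S$ or on the identification.}

Give $S$ a complete hyperbolic metric of finite area, so that $S=\HH/\free$. A \define{cusp} is a parabolic fixed point $p\in\partial\HH$. The cusps form one $\free$--orbit, and the stabilizer of $p$ is generated by an element $c_p$ of the class $c$. An \define{arc} is a simple geodesic of $S$ with both ends at the puncture. The \define{arc graph} $\arc(S)$ has the arcs as vertices, with edges between disjoint arcs. A \define{multiarc} $A$ is a nonempty set of pairwise disjoint arcs. It extends to an ideal triangulation, and so has at most $3r-3$ elements. The lifts of its arcs to $\HH$ are called \define{$A$--lines}.

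The class $c$ is hyperbolic in every free splitting $T$. Otherwise $c$ would lie in a proper free factor, and $\free/\langle\!\langle c\rangle\!\rangle$ would have $\Z$ as a free factor. This is impossible, since that quotient is a closed surface group of Euler characteristic $2-r<0$ and so is one-ended. Thus each cusp $p$ has an axis $\Ax_T(p)\subset T$, the axis of $c_p$.

\begin{definition}
For a free splitting $T$, let $\Phi(T)$ be the set of arcs $x$ such that $\Ax_T(p)\cap\Ax_T(q)\neq\emptyset$, where $p$ and $q$ are the endpoints of a lift of $x$. The length of this intersection is the \define{overlap} of $x$ in $T$. By equivariance, the choice of lift does not matter.
\end{definition}

In the other direction, a multiarc $A$ gives the tree $T_A$ dual to the $A$--lines, which has trivial edge stabilizers. A small horocycle at $p$ crosses each $A$--line ending at $p$ once, and crosses no others. So $\Ax_{T_A}(p)$ consists of the edges dual to these lines. In particular every edge lies on an axis, and $T_A$ is a free splitting. We write $T_x$ for $T_{\{x\}}$ and put $\fs_S=\{T_x : x\in\arc(S)\}$. If $x$ and $y$ are disjoint, then $T_{\{x,y\}}$ collapses to both $T_x$ and $T_y$, so that
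\begin{equation}\label{eq:lip}
d_\fs(T_x,T_y)\le 2\,d_{\arc(S)}(x,y)\qquad\text{for all arcs }x,y.
\end{equation}

\begin{proposition}[Properties of $\Phi$]\label{prop:Phi}
Let $T$ be a free splitting.
\begin{enumerate}
\item If $T'$ is a collapse of $T$, then $\Phi(T)\subset\Phi(T')$. Also, $x\in\Phi(T_x)$ for every arc $x$.
\item The set $\Phi(T)$ contains an arc whose overlap in $T$ is at least $\ell_T(c)/(6r-6)$.
\item The set $\Phi(T)$ has diameter at most $3$ in $\arc(S)$.
\end{enumerate}
\end{proposition}

\subsection{Adapted multiarcs}

Say that a multiarc $A$ is \define{adapted} to a set $P$ of cusps if every point of $P$ is joined by an $A$--line to another point of $P$. For an edge $e$ of a free splitting $T$, let
\[P_e=\{p : e\subset\Ax_T(p)\}.\]
This set is finite: the pairs $(p,e')$ with $e'$ an edge of $\Ax_T(p)$ form $\ell_T(c)$ orbits under $\free$, and $e$ has trivial stabilizer.

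\begin{lemma}\label{lem:adapted}
For every free splitting $T$ there is a multiarc that is adapted to $P_e$ for all edges $e$ of $T$. It may be chosen to contain any given $x\in\Phi(T)$.
\end{lemma}

\begin{proof}
We treat the case in which $x$ is given; otherwise, omit all mention of $x$. Remove from $\HH$ an invariant family of disjoint open horoballs at the cusps, small enough that each lift of $x$ meets only the two horoballs at its ends. Let $Y$ be what remains, and let $h_p\subset\partial Y$ be the horocycle at $p$.

We build an equivariant map $f\colon Y\to T$. Choose a lift $\tilde x$ and a vertex $v\in T$ lying on the axes of both its endpoints. For each $g\in\free$, send all of $g\tilde x\cap Y$ to $gv$. Every point of $h_p$ at which $f$ is now defined maps into $\Ax_T(p)$, so we may extend $f$ equivariantly to $\partial Y$ with $f(h_p)\subset \Ax_T(p)$ for all $p$. Since $\free$ acts freely on $Y$ and $T$ is contractible, $f$ extends equivariantly to $Y$. We may make these extensions transverse to the midpoints of the edges of $T$.

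The preimage $Z$ of the set of midpoints is an invariant, properly embedded $1$--manifold that misses the lifts of $x$. Let $m$ be the midpoint of an edge $e$. As $m$ has trivial stabilizer, $f^{-1}(m)$ maps homeomorphically onto a union of components of $Z/\free$, and is therefore compact. If $p\notin P_e$, then $f^{-1}(m)$ misses $h_p$. If $p\in P_e$, then $f^{-1}(m)$ meets $h_p$ an odd number of times, because $f$ takes the two ends of $h_p$ to the two ends of $\Ax_T(p)$. So for each $p\in P_e$, some component of $f^{-1}(m)$ joins $h_p$ to $h_q$ with $q\in P_e\setminus\{p\}$.

Now replace each component of $Z$ that joins two distinct horocycles by the geodesic between the corresponding cusps. The components are disjoint from each other and from the lifts of $x$, so no crossings arise. These geodesics and the lifts of $x$ project to the required multiarc.
\end{proof}

\begin{lemma}\label{lem:planar}
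Suppose that multiarcs $A$ and $B$ are adapted to the same nonempty finite set $P$. Then some arc of $A$ is equal to or disjoint from some arc of $B$.
\end{lemma}

\begin{proof}
For an arc $x$, let $i(x,B)<\infty$ be the number of points at which $x$ crosses arcs of $B$. This is also the number of $B$--lines crossing any one lift of $x$. Choose $a\in A$ minimizing $i(a,B)$, and suppose for a contradiction that $a$ crosses every arc of $B$. For each $p\in P$, pick an $A$--line $a_p$ and a $B$--line $b_p$, each running from $p$ to another point of $P$.

The lifts of $a$ that cross at least one $b_p$ form a finite nonempty family of disjoint lines. Among the open half-planes that they bound, choose one that is minimal under inclusion. Call it $H$, and call its boundary line $\tilde a$. No member of the family meets $H$, while every $b_p$ crosses some member. Hence
\begin{equation}\label{eq:outermost}
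\text{none of the lines $b_p$ is contained in $H$.}
\end{equation}

Say that a cusp is \emph{under} a half-plane if it lies in the interior of the corresponding interval of $\partial\HH$. As $\tilde a$ crosses a line with both ends in $P$, some $p\in P$ is under $H$. By \eqref{eq:outermost}, the line $b_p$ crosses $\tilde a$. The $A$--line $a_p$ cannot cross $\tilde a$, so $a_p\subset H$.

We claim that every $B$--line $b$ crossing $a_p$ also crosses $\tilde a$. If not, then $b\subset H$, and $b$ bounds an open half-plane $H'\subset H$. Since $b$ crosses $a_p$, one endpoint $q\in P$ of $a_p$ is under $H'$. The $B$--line $b_q$ cannot cross $b$, so $b_q\subset H'\subset H$. This contradicts \eqref{eq:outermost} and proves the claim.

In addition, $b_p$ crosses $\tilde a$ but does not cross $a_p$, with which it shares an endpoint. So strictly fewer $B$--lines cross $a_p$ than cross $\tilde a$, contrary to the choice of $a$.
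\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
(1) A collapse map sends $\Ax_T(p)$ onto $\Ax_{T'}(p)$. In $T_x$, the edge dual to a lift of $x$ lies on the axes of both endpoints of that lift.

(2) Let $A$ be given by Lemma~\ref{lem:adapted} and fix a cusp $p$. The $A$--lines ending at $p$ fall into $k\le 6r-6$ orbits under $\langle c_p\rangle$. Choose a line from each orbit, and let $q_1,\dots,q_k$ be their other endpoints. Since $A$ is adapted to every $P_e$, each edge of $\Ax_T(p)$ has a $\langle c_p\rangle$--translate in one of the $\Ax_T(q_i)$. There are $\ell_T(c)$ orbits of such edges, so some $\Ax_T(p)\cap\Ax_T(q_i)$ contains at least $\ell_T(c)/k$ edges.

(3) Given $x,y\in\Phi(T)$, Lemma~\ref{lem:adapted} provides multiarcs $A\ni x$ and $B\ni y$ adapted to every $P_e$. Some $P_e$ is nonempty, so Lemma~\ref{lem:planar} gives $a\in A$ and $b\in B$ that are equal or disjoint. Consecutive terms of $x,a,b,y$ are then equal or adjacent in $\arc(S)$.
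\end{proof}

\subsection{Two consequences}

\begin{corollary}[Retraction]\label{cor:retract}
There is a constant $Q$, depending only on $r$, such that every geodesic of $\fs$ with endpoints in $\fs_S$ stays within $Q$ of $\fs_S$. Moreover, if $d_\fs(T,\fs_S)\le D$, then $d_\fs(T,T_x)\le 7D+6$ for every $x\in\Phi(T)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Phi}, the sets $\Phi(T)$ are nonempty, have diameter at most $3$, and are nested for adjacent splittings. Following a geodesic of $\fs$, we obtain
\begin{equation}\label{eq:retract}
d_{\arc(S)}(x,y)\le 3\,d_\fs(T,T')+3\qquad\text{for all }x\in\Phi(T),\ y\in\Phi(T').
\end{equation}
Since $x\in\Phi(T_x)$, it follows from \eqref{eq:lip} and \eqref{eq:retract} that $\arc(S)$ is connected and that $x\mapsto T_x$ is a quasi-isometric embedding with universal constants. Any two points of $\fs_S$ are thus joined by a uniform quasigeodesic in $\fs_S$, and Theorem~\ref{th:HM} and stability give $Q$.

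If $d_\fs(T,T_y)\le D$ and $x\in\Phi(T)$, then $d_{\arc(S)}(x,y)\le 3D+3$ by \eqref{eq:retract}. Hence $d_\fs(T_y,T_x)\le 6D+6$ by \eqref{eq:lip}, and the last assertion follows.
\end{proof}

\begin{corollary}[Stalling]\label{cor:stall}
Let $g,\phi\in\Out(\free)$. If $\ell_{gT_0}(c)\ge(6r-6)B(\phi)$, then $\Phi(gT_0)\cap\Phi(g\phi T_0)\neq\emptyset$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Phi}(2), some arc of $\Phi(gT_0)$ has overlap at least $B(\phi)$ in $gT_0$. By Lemma~\ref{lem:bcc}, it lies in $\Phi(g\phi T_0)$.
\end{proof}

\section{Quasi-isometric embeddings into $\cs$}

\begin{definition}[Co-surface graph \cite{DT2}]
The vertices of $\cs$ are the conjugacy classes of primitive elements of $\free$. Two of them span an edge when, for some once-punctured surface $S$ (orientable or not) and some identification $\pi_1(S)\cong\free$, both are represented by simple closed curves on $S$.
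\end{definition}

Any two members of a basis of $\free$ are adjacent in $\cs$, because the once-punctured connected sum of $r$ projective planes has a basis of simple loops. The primitive classes that meet a proper free factor $A$ therefore form a set of diameter at most $2$: all are adjacent to a fixed basis element of a complement of $A$. These sets are nested when the factors are. So they define an equivariant, coarsely Lipschitz map $\fc\to\cs$, and $\cs$ is connected.

\subsection{Bounded projections}

Throughout this subsection, $\Gamma\le\Out(\free)$ is finitely generated, purely atoroidal and convex cocompact. Since $\tau$ is equivariant and coarsely Lipschitz, the orbit map $g\mapsto gT_0$ is a quasi-isometric embedding into $\fs$. Let $\pi\colon\fs\to\Gamma$ and $D_0$ be as in Lemma~\ref{lem:closest}, with $o=T_0$. All constants below depend only on $\Gamma$, its word metric, and $T_0$.

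\begin{lemma}\label{lem:primitive}
There is a constant $K_1$ such that $d_\Gamma(\pi(T),\pi(T'))\le K_1$ whenever some primitive element is elliptic in both $T$ and $T'$.
\end{lemma}

\begin{proof}
The sets $\tau(T)$ and $\tau(T')$ intersect, so $\tau([T,T'])$ has uniformly bounded diameter by Theorem~\ref{th:KR}. Put $g=\pi(T)$ and $h=\pi(T')$. If $d_\Gamma(g,h)\ge D_0$, then $gT_0$ and $hT_0$ are within $D_0$ of $[T,T']$, so $g\tau(T_0)$ and $h\tau(T_0)$ are uniformly close in $\fc$. Convex cocompactness now bounds $d_\Gamma(g,h)$.
\end{proof}

\begin{proposition}[Arc graphs have bounded projection]\label{prop:surface}
There is a constant $K_2$ such that $d_\Gamma(\pi(T_x),\pi(T_y))\le K_2$ for any two arcs $x,y$ on any once-punctured surface $S$ with $\pi_1(S)\cong\free$.
\end{proposition}

\begin{proof}
We first fix constants, none of which depends on $S$. Put $D=D_0+Q$. Choose an integer $M\ge1$ such that
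\begin{equation}\label{eq:M}
d_\Gamma(g,h)=M\quad\Longrightarrow\quad d_\fs(gT_0,hT_0)>14D+12.
\end{equation}
Choose $L$ so that $L\ge(6r-6)B(\phi)$ for each of the finitely many $\phi\in\Gamma$ of word length $M$. Let $N$ be the number of conjugacy classes $\alpha$ of $\free$ with $\ell_{T_0}(\alpha)\le L$.

Now let $g_0,\dots,g_n$ be a geodesic of $\Gamma$ from $\pi(T_x)$ to $\pi(T_y)$. We may assume $n\ge\max\{D_0,2M\}$. By Lemma~\ref{lem:closest} and Corollary~\ref{cor:retract}, each $g_iT_0$ is within $D$ of $\fs_S$. We claim that the peripheral class $c$ of $S$ satisfies
\[\ell_{T_0}(g_i^{-1}c)=\ell_{g_iT_0}(c)\le L\qquad\text{for all }i.\]
Suppose this fails for some $i$, and choose $j\in\{0,\dots,n\}$ with $|i-j|=M$. Corollary~\ref{cor:stall}, applied with $\phi=g_i^{-1}g_j$, gives an arc $z\in\Phi(g_iT_0)\cap\Phi(g_jT_0)$. By Corollary~\ref{cor:retract}, the splitting $T_z$ is within $7D+6$ of both $g_iT_0$ and $g_jT_0$. This contradicts \eqref{eq:M} and proves the claim.

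The classes $g_i^{-1}c$ thus take at most $N$ values. If $n\ge N\,|\GL_r(\Z/3)|$, then there are $i\ne j$ such that $g_i^{-1}c=g_j^{-1}c$ and such that $g_i$ and $g_j$ have the same image in $\GL_r(\Z/3)$. Then $g_jg_i^{-1}$ fixes $c$, and it has infinite order because it is a nontrivial element of a torsion-free subgroup. This is impossible, as $\Gamma$ is purely atoroidal. So we may take $K_2=\max\{D_0,\,2M,\,N\,|\GL_r(\Z/3)|\}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Qi-embedding into $\cs$]\label{th:main}
A finitely generated subgroup $\Gamma\le\Out(\free)$ qi-embeds into $\cs$ if and only if it is purely atoroidal and convex cocompact.
\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ is purely atoroidal and convex cocompact. Let $\alpha$ be the class of one element of the basis defining $T_0$. Collapsing the corresponding edges of $T_0$ gives an adjacent splitting $T_1$ in which $\alpha$ is elliptic. For $g\in\Gamma$, both $gT_0$ and $\pi(gT_1)T_0$ are within distance $1$ of $gT_1$. Hence $d_\Gamma(g,\pi(gT_1))\le K_0$ for a constant $K_0$.

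Given $g,h\in\Gamma$, let $g\alpha=\beta_0,\beta_1,\dots,\beta_n=h\alpha$ be a geodesic of $\cs$. For $1\le i\le n$, choose a once-punctured surface $S_i$ on which $\beta_{i-1}$ and $\beta_i$ are simple closed curves. Primitive classes are nonzero in homology with $\Z/2$ coefficients, so these curves are neither trivial nor peripheral. There are therefore arcs $x_i$ and $y_i$ of $S_i$ that are disjoint, up to isotopy, from $\beta_{i-1}$ and $\beta_i$ respectively. Then $\beta_{i-1}$ is elliptic in $T_{x_i}$ and $\beta_i$ is elliptic in $T_{y_i}$. Consider the sequence
\[gT_1,\ T_{x_1},\ T_{y_1},\ T_{x_2},\ T_{y_2},\ \dots,\ T_{x_n},\ T_{y_n},\ hT_1.\]
Proposition~\ref{prop:surface} applies to the $n$ pairs $(T_{x_i},T_{y_i})$. Each of the other $n+1$ consecutive pairs has some $\beta_i$ as a common elliptic class, so Lemma~\ref{lem:primitive} applies to it. Applying $\pi$ to the sequence gives
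\[d_\Gamma(g,h)\le (K_1+K_2)\,d_\cs(g\alpha,h\alpha)+K_1+2K_0.\]
Thus $\Gamma$ qi-embeds into $\cs$.

For the converse we follow \cite{DT2}. Suppose that $\Gamma$ qi-embeds into $\cs$. The equivariant coarsely Lipschitz map $\fc\to\cs$ shows that $\Gamma$ is convex cocompact. An element $g\in\Gamma$ of infinite order has unbounded orbits in both $\fc$ and $\cs$, as do its positive powers. In particular, $g$ is fully irreducible. If $g$ fixed a nontrivial conjugacy class, then by Theorem~\ref{th:BH} it would be induced by a homeomorphism of a once-punctured surface. It would then preserve the set of primitive classes that are simple closed curves on that surface. This set is nonempty and has diameter at most $1$ in $\cs$, a contradiction. Hence $\Gamma$ is purely atoroidal.
\end{proof}

\end{document}
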